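\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\p}{\partial}

\begin{document}

\title[An inverse problem for the local Weyl function]{An inverse problem for the local Weyl function on a closed surface and geodesic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that the local Weyl counting function, or equivalently the diagonal of the heat kernel, determines every smooth metric tensor on a closed surface if and only if the surface has negative Euler characteristic. No assumption is made on the multiplicities of the eigenvalues. Uniqueness is also proved for rank one manifolds of nonpositive curvature in all dimensions.
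\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec_intro}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge 2$. Closed manifolds are always assumed to be connected, but need not be orientable. Let $\varphi_0,\varphi_1,\dots$ be an orthonormal basis of $L^2(M)$ such that
\[
-\Delta_g\varphi_k=\lambda_k^2\varphi_k,\quad 0=\lambda_0<\lambda_1\le\lambda_2\le\dots.
\]
The \emph{local Weyl counting function} is defined by
\begin{equation}
\label{eq_N}
N_g(x,\lambda)=\sum_{\lambda_k\le\lambda}|\varphi_k(x)|^2,\quad x\in M,\quad \lambda\in\R.
\end{equation}
It does not depend on the choice of the basis. Knowing it is the same as knowing the diagonal of the heat kernel, $e^{t\Delta_g}(x,x)=\int e^{-t\lambda^2}dN_g(x,\lambda)$, $t>0$, or the diagonal of the wave kernel,
\begin{equation}
\label{eq_w}
w_x(t)=\int\cos(t\lambda)\,dN_g(x,\lambda),\quad t\in\R.
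\end{equation}
The distribution $w_x$ is the signal recorded at $x$ when the manifold is struck at the same point. Nothing is recorded about waves travelling between two different points.

We are concerned with the problem of recovering the metric tensor $g$ from $N_g$, which is Problem~1 of X.~Wang, Wyman and Xi \cite{WWX_knock}. They solve it when all the eigenvalues are simple, observe that isospectral flat tori give counterexamples for $n\ge4$, and ask what happens in dimensions two and three when the spectrum is not simple \cite[Section 5]{WWX_knock}. Our main theorem applies to arbitrary smooth metrics on all closed surfaces but four.

\begin{thm}
\label{thm_main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth closed Riemannian surfaces with $\chi(M_1)<0$, and let $F:M_1\to M_2$ be a homeomorphism. Assume that for every $x$ in a dense subset of $M_1$,
\begin{equation}
\label{eq_hyp}
N_{g_1}(x,\lambda)-N_{g_2}(F(x),\lambda)=o(\lambda^{1/2}),\quad \lambda\to\infty.
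\end{equation}
Then $F$ is a smooth isometry.
\end{thm}

\textbf{Remark.} No uniformity in $x$ is required in \eqref{eq_hyp}. Since only the high frequency behavior of the data enters, the theorem goes beyond the earlier results also when the spectrum is simple.

The topological assumption cannot be weakened, and we obtain a complete list of the closed surfaces on which the problem of \cite{WWX_knock} always has a positive answer.

\begin{cor}
\label{cor_main}
Let $M$ be a smooth closed surface. The map $g\mapsto N_g$ is injective on the set of all smooth Riemannian metrics on $M$ if and only if $\chi(M)<0$.
\end{cor}

In higher dimensions we make a curvature assumption on one of the two metrics. Recall that a manifold of nonpositive sectional curvature has \emph{rank one} if some complete geodesic has no nonzero parallel Jacobi field orthogonal to it. Manifolds of negative curvature have this property.

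\begin{thm}
\label{thm_high}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth closed Riemannian manifolds of dimension $n\ge2$ with the same volume, and let $g_1$ have nonpositive curvature and rank one. Let $F:M_1\to M_2$ be a diffeomorphism such that for every $x$ in a dense subset of $M_1$,
\[
N_{g_1}(x,\lambda)-N_{g_2}(F(x),\lambda)=o(\lambda^{(n-1)/2}),\quad \lambda\to\infty.
\]
Then $F$ is an isometry.
\end{thm}

As $N_g(x,0)=1/\Vol(M,g)$, the volumes agree automatically when the counting functions are equal.

Let us state what these results leave open. On the sphere, the projective plane, the torus and the Klein bottle, the metric tensors in our examples of non-uniqueness are distinct but isometric. We do not decide whether $N_g$ always determines $g$ up to isometry on these four surfaces. Nor do we treat manifolds with boundary, or general metrics in dimension three.

The problem has come up in several fields. In shape analysis the diagonal of the heat kernel is called the heat kernel signature. It was introduced by Sun, Ovsjanikov and Guibas \cite{SOG}, who show that a homeomorphism preserving it is an isometry if the eigenvalues are simple. Cornelissen and de Jong \cite{CdJ}, working with the zeta functions $\operatorname{tr}(a(-\Delta_g)^{-s})$, $a\in C^\infty(M)$, obtain the corresponding result for diffeomorphisms under the same assumption. In these works and in \cite{WWX_knock}, a jump of $N_g$ is the square of a single eigenfunction, which is then recovered up to sign. The spectrum is simple for a generic metric \cite{Uhlenbeck}, but never, for instance, in the presence of an isometry of order greater than two. At a multiple eigenvalue the jump is a sum of squares, and this method does not apply.

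A related question, due to Wyman and Xi \cite{WX}, is whether $N_g(x,\cdot)$ determines the point $x$ up to an isometry when $g$ is known. F.~Wang, Wyman and Xi \cite{WWX_same} prove that a closed surface on which $N_g$ is independent of $x$ is homogeneous. They also show that on a surface of constant curvature $-1$ one can read off from $N_g(x,\cdot)$ the lengths of the geodesic loops at $x$. On the other hand, Fan, Kong and Xi \cite{FKX} have found hyperbolic surfaces with two points which have the same counting function and are not related by any isometry.

Our proofs use lengths of loops and do not recover any eigenfunctions. For a general metric there are two difficulties: the contributions of different loops to $w_x$ may cancel, and the data do not tell us the homotopy class of a loop. We show first that on a surface the contribution of the shortest loop in a homotopy class does not cancel at a typical point, unless its length is that of a closed geodesic. We do not identify the loop of the other metric which has the same length. We use only that the length of any loop changes at most twice as fast as its base point moves. This bound is asymptotically attained by long loops which return almost along the way they left. It implies that Busemann functions of each metric are $1$-Lipschitz for the other one, and a winding number argument then shows that they coincide.

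The passage from $N_g$ to loops by means of the Hadamard parametrix on the universal cover goes back to B\'erard \cite{Berard}, and is used in a similar way in \cite{JP, WWX_same}. The theory of minimal geodesics on surfaces is due to Morse \cite{Morse}. For a single metric, Lemma \ref{lem_rays} and the resulting uniqueness of Busemann functions were proved by Schr\"oder \cite{Schroder}, and we follow his idea of moving rays by deck transformations towards a unique minimal line. What is added here is the comparison of two different metrics.

Section \ref{sec_prelim} collects the facts on loops, waves and minimal geodesics that we need. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}, Corollary \ref{cor_main} in Section \ref{sec_sharp}, and Theorem \ref{thm_high} in Section \ref{sec_high}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Some facts on geodesic loops}

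Let $(M,g)$ be a closed Riemannian manifold, let $\pi:X\to M$ be its universal Riemannian cover, and let $\Gamma$ be the group of deck transformations. The distances on $X$ and $M$ are denoted by $d$ and $d_M$, and the injectivity radius of $M$ by $\inj(M)$.

A \emph{loop} at $x\in M$ is a nonconstant geodesic $c:[0,1]\to M$ with $c(0)=c(1)=x$. We identify it with the vector $\dot c(0)\in TM$, and write $\cL(x)$ for the set of lengths of the loops at $x$. The loops with lengths in a compact subinterval of $(0,\infty)$ form a compact subset of $TM$. In particular,
\begin{equation}
\label{eq_closed}
\{(x,T):T\in\cL(x)\}\quad\text{is closed in}\quad M\times(0,\infty).
\end{equation}
By a loop at a point $x\in X$ we mean a loop at $\pi(x)$, with its lift taken to start at $x$, and we set $\cL(x)=\cL(\pi(x))$. For $\gamma\in\Gamma\setminus\{1\}$, the \emph{displacement function}
\[
\ell_\gamma(x)=d(x,\gamma x),\quad x\in X,
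\]
satisfies $\ell_\gamma(x)\in\cL(x)$.

We call a loop \emph{taut} if its lift is the only minimizing segment between its end points, and these points are not conjugate along it. Equivalently, the lift is minimizing and ends outside the cut locus of its initial point. The reversal of a taut loop is taut.

For $k\ge2$, consider the length of a closed geodesic polygon,
\begin{equation}
\label{eq_polygon}
P_k(z_0,\dots,z_{k-1})=\sum_{i=0}^{k-1}d_M(z_i,z_{i+1}),\quad z_k=z_0.
\end{equation}
It is smooth on the open subset of $M^k$ where $0<d_M(z_i,z_{i+1})<\inj(M)$ for all $i$. Its gradient with respect to $z_i$ is the difference of the incoming and outgoing unit tangent vectors. Thus this gradient has norm at most $2$, and vanishes if the polygon has no corner at $z_i$.

Let $\Lambda$ be the set of lengths of closed geodesics, i.e.\ of loops with $\dot c(0)=\dot c(1)$. It is closed in $(0,\infty)$. Dividing a closed geodesic into many equal parts, we see that its length is a critical value of some $P_k$. Hence, by Sard's theorem, $\Lambda$ has measure zero.

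\subsection{Some facts on the wave equation}

Let $S(t,x,y)$ be the kernel of the operator $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $X$. Then
\begin{equation}
\label{eq_images}
w_{\pi(x)}(t)=\sum_{\gamma\in\Gamma}\p_tS(t,x,\gamma x),
\end{equation}
where, by the finite speed of propagation, only finitely many terms are nonzero on a bounded time interval. Let $\chi_+^a$, $a\in\R$, be the usual homogeneous distributions on $\R$, obtained by analytic continuation of $s_+^a/\Gamma(a+1)$. We use two classical facts, see \cite[Sections 17.4 and 23.2]{Hormander}.

\begin{itemize}
\item[(W1)] If no geodesic of length $T>0$ joins $x$ to $y$, then $S(\cdot,x,y)$ is smooth near $T$.
\item[(W2)] Let $y\ne x$ lie outside the cut locus of $x$, and let $T=d(x,y)$. Then there are a neighborhood of $T$ and real numbers $a_k$, with $a_0>0$, such that for every $m$ the difference
\[
S(t,x,y)-\sum_{k=0}^Ka_k\,\chi_+^{k-(n-1)/2}(t^2-T^2)
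\]
is of class $C^m$ in this neighborhood when $K$ is large enough.
\end{itemize}

The first is the propagation of singularities, and the second is the Hadamard parametrix. The latter is often stated only for $y$ close to $x$, so let us recall why it holds as stated. The Hadamard coefficients solve transport equations along the minimizing segments from $x$, and are smooth on the complement $\Omega$ of the cut locus of $x$. For small $\varepsilon>0$, the compact set $\{z:d(x,z)+d(z,y)\le T+\varepsilon\}$ is contained in $\Omega$. Multiply the parametrix, which is supported where $d(x,z)\le t$, by a function in $C_0^\infty(\Omega)$ equal to one near this set. The error caused by the cutoff does not reach $y$ before the time $T+\varepsilon$.

\begin{prop}
\label{prop_wave}
Let $(M_j,g_j)$, $j=1,2$, be closed manifolds of dimension $n\ge2$, and let $x_j\in M_j$ be such that
\[
R(\lambda):=N_{g_1}(x_1,\lambda)-N_{g_2}(x_2,\lambda)=o(\lambda^{(n-1)/2}),\quad\lambda\to\infty.
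\]
Let $T\in\cL_1(x_1)$, and assume that all loops of length $T$ at $x_1$ are taut. Then $T\in\cL_2(x_2)$.
\end{prop}

Here and below the index $j$ refers to the metric $g_j$.

\begin{proof}
Assume that $T\notin\cL_2(x_2)$. Let $\rho\in C_0^\infty(\R)$ be supported in a sufficiently small neighborhood of $T$, with $\rho(T)=1$, and set
\[
I_j(\tau)=\int e^{-i\tau t}\rho(t)w_{x_j}(t)\,dt.
\]
By \eqref{eq_images} and (W1), $I_2$ decreases rapidly.

The Fourier transform of $\chi_+^a$ equals $e^{-i\pi(a+1)/2}\tau^{-a-1}$ for $\tau>0$. Therefore, as $\tau\to+\infty$,
\[
\int e^{-i\tau t}\rho(t)\,\p_t\big(\chi_+^a(t^2-T^2)\big)\,dt=(2T)^ae^{-i\pi a/2}e^{-i\tau T}\tau^{-a}+O(\tau^{-a-1}).
\]
In the sum \eqref{eq_images} for $x_1$, each term is either smooth near $T$, or corresponds to a taut loop of length $T$ and is described by (W2). There is at least one term of the second kind, and all the leading coefficients $a_0$ are positive. Hence $\tau^{-(n-1)/2}|I_1(\tau)|$ tends to a positive limit.

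On the other hand, \eqref{eq_w} and an integration by parts give
\[
I_1(\tau)-I_2(\tau)=\frac12\int_0^\infty\big(\widehat\rho\,'(\tau-\lambda)-\widehat\rho\,'(\tau+\lambda)\big)R(\lambda)\,d\lambda=o(\tau^{(n-1)/2}),
\]
since $\widehat\rho$ is a Schwartz function. This is a contradiction.
\end{proof}

\subsection{Some facts on minimal geodesics}
\label{subsec_minimal}

Let now $M$ be a closed surface with $\chi(M)<0$. Choosing an auxiliary hyperbolic metric, we identify its universal cover with the unit disc $\D$, so that $\Gamma$ acts by isometries of the Poincar\'e distance $d_h$. The group $\Gamma$ is torsion free. Let $\Gamma_0\subset\Gamma$ be the subgroup of orientation preserving elements. Convergence in $\overline\D$ will always refer to the Euclidean metric.

We say that a distance $d$ on $\D$ is \emph{admissible} if it is the distance of the lift of a Riemannian metric which is smooth with respect to some smooth structure on the topological surface $M$. A \emph{ray} and a \emph{line} are isometric embeddings of $[0,\infty)$ and $\R$, respectively, into $(\D,d)$.

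An admissible distance is quasi-isometric to $d_h$. By the Morse lemma, every $d$-minimizing segment lies within a fixed hyperbolic Hausdorff distance of the hyperbolic segment with the same end points, see \cite{Morse} and \cite[Theorem III.H.1.7]{BH}. Consequently,
\begin{itemize}
\item[(M1)] for every $\varepsilon>0$ there is a compact subset of $\D$ such that all minimizing geodesics avoiding it have Euclidean diameter less than $\varepsilon$.
\end{itemize}
Moreover, a ray has an end point in $\p\D$, and a line has two distinct end points there.

We regard a unit speed minimizing segment, ray or line as a continuous map $[-\infty,\infty]\to\overline\D$, constant beyond the ends of its parameter interval. By (M1) and the Arzel\`a--Ascoli theorem,
\begin{itemize}
\item[(M2)] a sequence of such maps $c_i$, with $c_i(0)$ in a compact subset of $\D$ and $0$ in their parameter intervals, has a subsequence converging uniformly on $[-\infty,\infty]$ to a map of the same kind.
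\end{itemize}
In particular, every $x\in\D$ is joined to every $\xi\in\p\D$ by a ray. The next lemma is well known, and we include its short proof.

\begin{lem}
\label{lem_unique}
Let $d$ be admissible.

(i). For all but countably many $\theta\in(0,\pi)$ there is, up to parametrization, at most one line with the end points $e^{\pm i\theta}$.

(ii). Let $x\in\D$. For all but countably many $\xi\in\p\D$ there is exactly one ray from $x$ to $\xi$.
\end{lem}

\begin{proof}
Since a minimizing curve has no corners, two distinct lines meet at most once, and then transversally. For the same reason, two distinct rays from $x$ meet only at $x$.

(i). A line $c$ with the end points $e^{\pm i\theta}$ divides $\D$ into two domains. Let $H(c)$ be the one which has the point $1$ on its boundary. Let $c$ and $c'$ correspond to $\theta<\theta'$. Both ends of $c$ lie in $H(c')$, so that $c$ cannot cross $c'$ exactly once. Thus the lines are disjoint and $H(c)\subset H(c')$. If two distinct lines $c$, $\tilde c$ correspond to the same $\theta$, then near a point of $c\setminus\tilde c$ we find a nonempty open set $V_\theta$, contained in one of $H(c)$, $H(\tilde c)$ and disjoint from the other. By the inclusion above, the sets $V_\theta$ are pairwise disjoint. Hence there are at most countably many of them.

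(ii). Two distinct rays from $x$ to $\xi$ bound a Jordan domain $\Omega_\xi\subset\D$, whose closure meets $\p\D$ only at $\xi$. A ray from $x$ to $\xi'\ne\xi$ does not enter $\Omega_\xi$, since it could not leave it. So $\Omega_\xi$ does not meet $\p\Omega_{\xi'}$. It is not contained in $\Omega_{\xi'}$, as $\xi\notin\overline{\Omega_{\xi'}}$. Thus the domains $\Omega_\xi$ are pairwise disjoint, which gives the claim.
\end{proof}

Let $\cT$ be the set of points $\xi\in\p\D$ with the following property: for any two distinct points $\alpha,\beta\in\p\D$ there is a sequence $\gamma_i\in\Gamma_0$ such that
\begin{equation}
\label{eq_transitive}
\gamma_i(0)\to\alpha,\quad \gamma_i(\xi)\to\beta,\quad \gamma_i^{-1}(0)\to\xi.
\end{equation}
The set $\cT$ has full measure, and so is uncountable. Indeed, the geodesic flow of the hyperbolic surface $\D/\Gamma_0$ is ergodic \cite{Hopf}. Hence for almost every $\xi$, the hyperbolic ray $\sigma$ from $0$ to $\xi$ projects to an orbit which accumulates at every unit tangent vector. We may then choose $t_i\to\infty$ and $\gamma_i\in\Gamma_0$ so that $d\gamma_i(\dot\sigma(t_i))$ converges to a tangent vector of the hyperbolic geodesic from $\alpha$ to $\beta$, and \eqref{eq_transitive} follows.

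For $\gamma\in\Gamma_0$ and $a=\gamma^{-1}(0)$ we have $|\gamma(z)-\gamma(0)|=|z|(1-|a|^2)/|1-\bar az|$. Therefore \eqref{eq_transitive} implies that
\begin{equation}
\label{eq_collapse}
\gamma_i\to\alpha\quad\text{uniformly on compact subsets of}\quad\overline\D\setminus\{\xi\}.
\end{equation}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

We use $F$ to identify $M_1$ and $M_2$ as topological surfaces, and identify the universal cover with $\D$ as in Subsection \ref{subsec_minimal}. The metrics $g_1$ and $g_2$ give two admissible distances $d_1$ and $d_2$, with displacement functions $\ell^1_\gamma$ and $\ell^2_\gamma$. Each metric comes with its own smooth structure, and these are not yet known to agree. Our aim is to show that $d_1=d_2$.

\subsection{Information on loops contained in the counting function}

In the three lemmas of this subsection, $(M,g)$ is a single closed surface with $\chi(M)<0$ and $X$ is its universal cover. Let $\cX\subset TX$ be the set of all loops, at all points of $X$, whose lengths do not belong to $\Lambda$. For $c\in\cX$, let $p(c)\in X$ be its base point and $L(c)$ its length, and set
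\begin{equation}
\label{eq_omega}
\omega(c)=\frac{\dot c(1)}{L(c)}-\frac{\dot c(0)}{L(c)}.
\end{equation}
We view $\omega(c)$ as a tangent vector of $X$ at $p(c)$. It satisfies $0<|\omega(c)|\le2$.

\begin{lem}
\label{lem_surface}
The set $\cX$ is a smooth two-dimensional submanifold of $TX$, and on it
\begin{equation}
\label{eq_first_var}
dL=\langle\omega,dp\rangle.
\end{equation}
The differential $dp$ is invertible at $c$ if and only if the end points of $c$ are not conjugate along $c$.
\end{lem}

\begin{proof}
The statements are local, so we may work on $M$. Loops are the nonzero vectors which are mapped to the diagonal by
\[
TM\to M\times M,\quad (x,v)\mapsto(x,\exp_xv).
\]
Tangent vectors to $TM$ at $c$ correspond to Jacobi fields $J$ along $c$. The map is transversal to the diagonal at $c$ precisely when the vectors $J(1)-J(0)$ span $T_{c(0)}M$. The fields $t\dot c(t)$ and $(t-1)\dot c(t)$ give the vectors $\dot c(1)$ and $\dot c(0)$, which have the same length. For $c\in\cX$ we have $\dot c(1)\ne\dot c(0)$. We also have $\dot c(1)\ne-\dot c(0)$, for otherwise $c(1-t)=c(t)$ and $\dot c(1/2)=0$. As $\dim M=2$, transversality follows.

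Thus $\cX$ is a surface. Its tangent space at $c$ consists of the Jacobi fields with $J(0)=J(1)$, and $dp(J)=J(0)$. This gives the last assertion, and \eqref{eq_first_var} is the first variation formula.
\end{proof}

The following lemma rules out cancellations.

\begin{lem}
\label{lem_taut}
Let $\gamma\in\Gamma\setminus\{1\}$. Every nonempty open subset of the open set $\{x\in X:\ell_\gamma(x)\notin\Lambda\}$ contains a nonempty open set $U$ such that for $x\in U$, all loops at $x$ of length $\ell_\gamma(x)$ are taut.
\end{lem}

\begin{proof}
By Sard's theorem, the given set contains a regular value $x_0$ of $p$. Let $I\subset(0,\infty)\setminus\Lambda$ be a compact interval containing $\ell_\gamma(x_0)$ in its interior. The loops at $x_0$ with lengths in $I$ form a compact discrete set, which is therefore finite. They extend to smooth sections $s_1,\dots,s_m$ of $p$ over a neighborhood $U$ of $x_0$. If $U$ is small, then $\ell_\gamma(U)\subset I$ and, by compactness, every loop at $x\in U$ with length in $I$ is one of the $s_i(x)$.

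Set $L_i=L\circ s_i$. The closed subsets $\{L_i=\ell_\gamma\}$ of $U$ have nowhere dense boundaries. We may thus replace $U$ by a nonempty open subset, on which each $L_i$ is either identically equal to $\ell_\gamma$ or nowhere equal to it.

Let $x\in U$, and let $c$ be the loop given by a minimizing segment from $x$ to $\gamma x$. Every loop $c'$ at $x$ of length $\ell_\gamma(x)$, including $c$, equals $s_i(x)$ for some $i$ with $L_i\equiv\ell_\gamma$. By \eqref{eq_first_var},
\[
\omega(c')=\nabla\ell_\gamma(x)=\omega(c).
\]
In a Euclidean plane a nonzero vector is a sum of two unit vectors in at most one way, up to order. Hence \eqref{eq_omega} shows that $\dot c'(0)=\dot c(0)$ or $\dot c'(0)=-\dot c(1)$. In other words, $c'$ is $c$ or its reversal.

The lift of the reversal ends at $\gamma^{-1}x$, which differs from $\gamma x$ because $\Gamma$ is torsion free. So there is only one minimizing segment from $x$ to $\gamma x$. Since $c$ lies on a smooth section of $p$, the differential $dp$ is invertible at $c$, and the end points of $c$ are not conjugate by Lemma \ref{lem_surface}. Thus $c$ and its reversal are taut.
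\end{proof}

By \eqref{eq_first_var}, the length of a loop changes at most twice as fast as its base point moves. We need this for an arbitrary continuous choice of lengths, which may pass between infinitely many families of loops.

\begin{lem}
\label{lem_lipschitz}
Let $Z$ be a closed subset of $(0,\infty)$ of measure zero, and let $f:X\to(0,\infty)$ be a continuous function such that $f(x)\in\cL(x)\cup Z$ for all $x\in X$. Then $f$ is $2$-Lipschitz.
\end{lem}

\begin{proof}
Enlarging $Z$, we may assume that $\Lambda\subset Z$. Fix $x\in X$, and let $(s,\theta)$, $0<s<\inj(M)$, be geodesic polar coordinates centered at $x$. By Sard's theorem, almost every $\theta_0$ is a regular value of $\theta\circ p$. For such $\theta_0$, the loops in $\cX$ based on the open radius $\{\theta=\theta_0\}$ form a one-dimensional manifold $Y$, possibly empty. Viewing $s$ as a function on $Y$, we get from \eqref{eq_first_var} that
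\begin{equation}
\label{eq_on_Y}
|dL|\le2|ds|\quad\text{on}\quad Y.
\end{equation}

Let $\phi(s)=f(s,\theta_0)$ and $0<a<b<\inj(M)$. We claim that
\begin{equation}
\label{eq_claim}
|\phi(b)-\phi(a)|\le2(b-a).
\end{equation}
We may assume that $\phi(a)<\phi(b)$, the opposite case being treated by replacing $s$ with $-s$. The function
\[
\sigma(t)=\min\{s\in[a,b]:\phi(s)=t\},\quad \phi(a)<t<\phi(b),
\]
is increasing. Almost every $t_0$ in its domain is a point of differentiability of $\sigma$, lies outside $Z$, and is a regular value of $L|_Y$. Fix such a $t_0$, and take a sequence $t_i\notin Z$ strictly decreasing to it. By the assumption on $f$, there are loops $c_i\in Y$ with
\[
s(c_i)=\sigma(t_i),\quad L(c_i)=t_i.
\]
A subsequence converges to a loop $c\in Y$ with $s(c)=\sigma(t_0)$ and $L(c)=t_0$. Near $c$ the function $L$ is a coordinate on $Y$, so that $\sigma'(t_0)=(ds/dL)(c)$. By \eqref{eq_on_Y}, $\sigma'(t_0)\ge1/2$. Since $\sigma$ is increasing, we conclude that
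\[
b-a\ge\int_{\phi(a)}^{\phi(b)}\sigma'(t)\,dt\ge\frac{\phi(b)-\phi(a)}2,
\]
which is \eqref{eq_claim}.

Letting $a\to0$, and using the continuity of $f$ and the density of the angles $\theta_0$, we obtain $|f(y)-f(x)|\le2d(x,y)$ whenever $d(x,y)<\inj(M)$. The lemma follows by subdividing minimizing segments.
\end{proof}

We now return to the two metrics of Theorem \ref{thm_main}. The next proposition is the only consequence of \eqref{eq_hyp} that will be used.

\begin{prop}
\label{prop_lipschitz}
For every $\gamma\in\Gamma$, each of the functions $\ell^1_\gamma$, $\ell^2_\gamma$ is $2$-Lipschitz with respect to both $d_1$ and $d_2$.
\end{prop}

\begin{proof}
The triangle inequality shows that $\ell^j_\gamma$ is $2$-Lipschitz for $d_j$. Let $\gamma\ne1$. By Lemma \ref{lem_taut}, the assumption \eqref{eq_hyp} and Proposition \ref{prop_wave}, we have $\ell^1_\gamma(x)\in\cL_2(x)$ for $x$ in a dense subset of the open set $\{\ell^1_\gamma\notin\Lambda_1\}$. By \eqref{eq_closed} this holds on the whole of that set. Lemma \ref{lem_lipschitz}, applied to the metric $g_2$ with $f=\ell^1_\gamma$ and $Z=\Lambda_1$, shows that $\ell^1_\gamma$ is $2$-Lipschitz for $d_2$. The roles of the two metrics can be interchanged.
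\end{proof}

\subsection{Comparison of Busemann functions}

By the Morse lemma, a $d_1$-ray and a $d_2$-ray with the same end point stay at a bounded distance from each other. For end points in $\cT$ more is true.

\begin{lem}
\label{lem_rays}
Let $d_1$ and $d_2$ be any admissible distances, possibly equal, and let $\xi\in\cT$. Let $r_j$ be a $d_j$-ray ending at $\xi$, $j=1,2$. Then
\[
\inf_{s,t\ge0}d_h(r_1(s),r_2(t))=0.
\]
\end{lem}

\begin{proof}
Assume that the infimum is $\delta>0$. Choose $\eta\in\p\D\setminus\{\xi\}$. Let $C$ be the closed curve in $\overline\D$ which consists of the Euclidean segment from $\eta$ to $r_2(0)$, the ray $r_2$, and the counterclockwise arc of $\p\D$ from $\xi$ to $\eta$. Replacing $r_1$ by a subray, we may assume that it does not meet $C$. The winding number of $C$ about $r_1(s)$ is then an integer $m$ independent of $s$.

By Lemma \ref{lem_unique}, there are distinct points $\alpha,\beta\in\p\D$ which are joined by at most one $d_1$-line and at most one $d_2$-line. Let $\gamma_i\in\Gamma_0$ satisfy \eqref{eq_transitive}. The initial points of the rays $\gamma_ir_j$ tend to $\alpha$ and their end points tend to $\beta$. By (M1), these rays meet a fixed compact subset of $\D$. Shifting the parameters and passing to a subsequence, we get from (M2) that $\gamma_ir_j$ converges uniformly to a $d_j$-line $c_j$ from $\alpha$ to $\beta$. The hyperbolic distance between $c_1$ and $c_2$ is at least $\delta$.

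Fix a point $z$ on $c_1$, and points $z_i$ on $\gamma_ir_1$ with $z_i\to z$. By \eqref{eq_collapse}, the images under $\gamma_i$ of the segment from $\eta$ to $r_2(0)$ shrink to $\alpha$. Hence the curves $\gamma_iC$, suitably parametrized, converge uniformly to the closed curve $C'$ formed by $c_2$ and the counterclockwise arc from $\beta$ to $\alpha$. As $\gamma_i$ is an orientation preserving homeomorphism of $\overline\D$, the winding number of $\gamma_iC$ about $z_i$ is $m$. Since $z\notin C'$, the winding number of $C'$ about $z$ is also $m$.

We repeat this argument with $\alpha$ and $\beta$ interchanged. By the choice of these points, the limiting lines are again $c_1$ and $c_2$, now traversed backwards. Thus the closed curve $C''$, formed by the reversal of $c_2$ and the counterclockwise arc from $\alpha$ to $\beta$, has winding number $m$ about the same point $z$. But the sum of the cycles $C'$ and $C''$ is the positively oriented unit circle. Hence $2m=1$, which is impossible.
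\end{proof}

Let $d$ be admissible and $\xi\in\p\D$. By a \emph{Busemann function} of $d$ at $\xi$ we mean a locally uniform limit
\[
u(x)=\lim_{i\to\infty}\big(d(x,z_i)-d(0,z_i)\big),\quad\text{where}\quad z_i\in\D,\quad z_i\to\xi.
\]
Every sequence $z_i\to\xi$ has a subsequence along which such a limit exists. The function $u$ is $1$-Lipschitz for $d$, and $u(0)=0$. Applying (M2) to minimizing segments from $x$ to $z_i$, we obtain for every $x$ a ray $r$ from $x$ to $\xi$ such that
\begin{equation}
\label{eq_calibrated}
u(r(t))=u(x)-t,\quad t\ge0.
\end{equation}

\begin{lem}
\label{lem_busemann}
Let $d_1$ and $d_2$ be any admissible distances, let $\xi\in\cT$, and let $u_j$ be a Busemann function of $d_j$ at $\xi$. If $u_1$ and $u_2$ are $1$-Lipschitz with respect to both distances, then $u_1=u_2$.
\end{lem}

\begin{proof}
Set $h=u_2-u_1$, and let $x,y\in\D$. Let $r_1$ be a $d_1$-ray from $x$ to $\xi$ satisfying \eqref{eq_calibrated} for $u_1$, and let $r_2$ be a $d_2$-ray from $y$ to $\xi$ satisfying \eqref{eq_calibrated} for $u_2$. The Lipschitz bounds give $u_2(r_1(s))\ge u_2(x)-s$ and $u_1(r_2(t))\ge u_1(y)-t$. Therefore,
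\[
h(x)-h(y)\le h(r_1(s))-h(r_2(t))\le2d_1(r_1(s),r_2(t)),\quad s,t\ge0.
\]
As $\Gamma$ acts cocompactly, the identity map $(\D,d_h)\to(\D,d_1)$ is uniformly continuous. So by Lemma \ref{lem_rays} the right hand side can be made arbitrarily small. Since $x$ and $y$ are arbitrary, $h$ is constant, and $h(0)=0$.
\end{proof}

Taking the two distances equal in Lemma \ref{lem_busemann}, we see that an admissible distance has only one Busemann function at $\xi\in\cT$. Consequently, the limits
\begin{equation}
\label{eq_b}
b^j_\xi(x)=\lim_{z\to\xi}\big(d_j(x,z)-d_j(0,z)\big),\quad\xi\in\cT,\quad j=1,2,
\end{equation}
exist.

\begin{prop}
\label{prop_equal}
Under the assumptions of Theorem \ref{thm_main}, we have $b^1_\xi=b^2_\xi$ for all $\xi\in\cT$.
\end{prop}

\begin{proof}
For $x,y\in\D$ and $\gamma\in\Gamma$, the invariance of $d_j$ gives
\begin{equation}
\label{eq_split}
\begin{aligned}
\ell^j_\gamma(x)-\ell^j_\gamma(y)={}&\big(d_j(x,\gamma x)-d_j(y,\gamma x)\big)\\
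&+\big(d_j(x,\gamma^{-1}y)-d_j(y,\gamma^{-1}y)\big).
\end{aligned}
\end{equation}
Let $\gamma_i$ satisfy \eqref{eq_transitive} with $\alpha=\xi$ and any $\beta\ne\xi$. Then $\gamma_ix\to\xi$ and $\gamma_i^{-1}y\to\xi$, and we get from \eqref{eq_b} and \eqref{eq_split} that
\[
\lim_{i\to\infty}\big(\ell^j_{\gamma_i}(x)-\ell^j_{\gamma_i}(y)\big)=2\big(b^j_\xi(x)-b^j_\xi(y)\big).
\]
By Proposition \ref{prop_lipschitz}, the functions $b^1_\xi$ and $b^2_\xi$ are $1$-Lipschitz for both $d_1$ and $d_2$. It remains to apply Lemma \ref{lem_busemann}.
\end{proof}

\subsection{Determination of the metric}

We shall compare the two metrics at a point by differentiating their common Busemann functions.

\begin{lem}
\label{lem_diff}
Let $u$ be a Busemann function of an admissible distance $d$ at $\xi$. Assume that there is only one ray $r$ from $x$ to $\xi$. Then $u$ is differentiable at $x$ in the smooth structure of $d$, and its gradient is $-\dot r(0)$.
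\end{lem}

\begin{proof}
For each $y$ choose a ray $r_y$ from $y$ to $\xi$ along which $u$ decreases at unit rate, as in \eqref{eq_calibrated}. Then $r_x=r$. Fix $\varepsilon>0$ smaller than the injectivity radius, and set $z_y=r_y(\varepsilon)$. By (M2) and the uniqueness of $r$, we have $z_y\to z_x$ as $y\to x$. Since $u$ is $1$-Lipschitz,
\[
d(y,z_y)-d(x,z_y)\le u(y)-u(x)\le d(y,z_x)-d(x,z_x).
\]
The distance is smooth near $(x,z_x)$. Hence both bounds are equal to
\[
-\langle\dot r(0),\exp_x^{-1}y\rangle+o(d(x,y)),\quad y\to x,
\]
as required.
\end{proof}

Fix $x\in\D$. Let $E_j$ be the tangent plane at $x$ for the metric $g_j$, and for $y$ near $x$ let $Y_j=Y_j(y)\in E_j$ be its normal coordinates, so that $|Y_j|=d_j(x,y)$. By Lemma \ref{lem_unique}, there is an infinite set $\cT_x\subset\cT$ of points $\xi$ which are joined to $x$ by a single $d_1$-ray and a single $d_2$-ray. Let $v_j(\xi)\in E_j$ be the initial unit vectors of these rays. Proposition \ref{prop_equal} and Lemma \ref{lem_diff} give, for every $\xi\in\cT_x$,
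\begin{equation}
\label{eq_linear}
\langle v_1(\xi),Y_1\rangle+o(|Y_1|)=\langle v_2(\xi),Y_2\rangle+o(|Y_2|),\quad y\to x.
\end{equation}

The maps $\xi\mapsto v_j(\xi)$ are injective, since a ray is determined by its initial vector. We can therefore choose $\xi',\xi''\in\cT_x$ such that $v_j(\xi')$, $v_j(\xi'')$ is a basis of $E_j$ for both $j=1,2$. Using \eqref{eq_linear} at these two points, we see first that $|Y_1|$ and $|Y_2|$ are comparable as $y\to x$, and then that
\begin{equation}
\label{eq_A}
Y_2=AY_1+o(|Y_1|)
\end{equation}
with a linear isomorphism $A:E_1\to E_2$. Substituting \eqref{eq_A} into \eqref{eq_linear}, we get $A^*v_2(\xi)=v_1(\xi)$ for all $\xi\in\cT_x$. Thus the quadratic form $|A^*v|^2-|v|^2$ on the plane $E_2$ vanishes at infinitely many unit vectors, and so is zero. Hence $A$ is an isometry, and
\[
\lim_{y\to x}\frac{d_2(x,y)}{d_1(x,y)}=1.
\]

This holds at every $x\in\D$. If $c$ is a unit speed $d_1$-minimizing segment, the continuous function $t\mapsto d_2(c(0),c(t))$ therefore has upper right derivative at most one everywhere. It follows that $d_2\le d_1$, and by symmetry $d_1=d_2$. So the lift of $F$ preserves distances. By the theorem of Myers and Steenrod \cite{MS}, a distance preserving bijection between smooth Riemannian manifolds is a smooth isometry. This proves Theorem \ref{thm_main}.

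\section{Surfaces with a circle action. Proof of Corollary \ref{cor_main}}
\label{sec_sharp}

If $\chi(M)<0$, the injectivity of $g\mapsto N_g$ is Theorem \ref{thm_main} with $F$ equal to the identity. For the converse we use a twist along the orbits of a Killing field, as is done for the disc in \cite[Section 5]{WWX_knock}.

Each of the four closed surfaces with $\chi(M)\ge0$ carries a metric $g$, a nonzero Killing field $K$, and a nonconstant smooth function $h$ with $Kh=0$. On the round sphere in $\R^3$ we take the generator of the rotations about the $x_3$-axis and $h=x_3^2$. These descend to the projective plane. On the flat torus $\R^2/\Z^2$ we take $K=\p_{x_1}$ and $h=\cos2\pi x_2$. These descend to the Klein bottle, which is the quotient by $(x_1,x_2)\mapsto(x_1+1/2,-x_2)$.

Let $\Phi_t$ be the flow of the vector field $hK$. It preserves each orbit of $K$, and $N_g(\cdot,\lambda)$ is constant on these orbits. Therefore,
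\[
N_{\Phi_t^*g}(x,\lambda)=N_g(\Phi_t(x),\lambda)=N_g(x,\lambda).
\]
On the other hand, with $K^\flat=g(K,\cdot)$,
\[
\p_t(\Phi_t^*g)|_{t=0}=dh\otimes K^\flat+K^\flat\otimes dh,
\]
which does not vanish identically. Hence $\Phi_t^*g\ne g$ for small $t\ne0$, and the map $g\mapsto N_g$ is not injective.

\section{Higher dimensions. Proof of Theorem \ref{thm_high}}
\label{sec_high}

When $n\ge3$, the proof of Lemma \ref{lem_surface} no longer applies. For smooth functions we have the following substitute for Lemma \ref{lem_lipschitz}.

\begin{lem}
\label{lem_lipschitz_high}
Let $X$ be the universal cover of a closed Riemannian manifold $(M,g)$, and let $f\in C^\infty(X)$ satisfy $f(x)\in\cL(x)$ for all $x\in X$. Then $f$ is $2$-Lipschitz.
\end{lem}

\begin{proof}
Otherwise there is a unit speed geodesic $\sigma:I\to X$, with $I$ a bounded open interval, such that $(f\circ\sigma)'>2$ on $I$. Choose $k\ge2$ so that $f\circ\sigma<k\inj(M)$ on $I$. Using \eqref{eq_polygon}, define a smooth function on an open subset of $I\times M^{k-1}$ by
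\[
H(s,z)=P_k(\pi(\sigma(s)),z_1,\dots,z_{k-1})-f(\sigma(s)).
\]
We have $\p_sH<0$ everywhere, so that $Y=H^{-1}(0)$ is a smooth hypersurface. Let $s\in I$. Dividing a loop of length $f(\sigma(s))$ at $\sigma(s)$ into $k$ equal parts, we obtain a point $(s,z)\in Y$ at which $d_zH=0$. It is a critical point of the projection $Y\to I$. Thus every point of $I$ is a critical value of this projection, contrary to Sard's theorem.
\end{proof}

We identify $M_1$ and $M_2$ by the diffeomorphism $F$. The universal cover $(X,g_1)$ is a Hadamard manifold. Hence all loops of $g_1$ are taut, and the functions $\ell^1_\gamma$, $\gamma\ne1$, are smooth. By Proposition \ref{prop_wave} and \eqref{eq_closed}, $\ell^1_\gamma(x)\in\cL_2(x)$ for all $x\in X$. Lemma \ref{lem_lipschitz_high} then shows that
\begin{equation}
\label{eq_high}
|\ell^1_\gamma(x)-\ell^1_\gamma(y)|\le2d_2(x,y),\quad x,y\in X,\quad\gamma\in\Gamma.
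\end{equation}

Let $X(\infty)$ be the sphere at infinity of $(X,g_1)$. By a theorem of Ballmann, for a closed rank one manifold of nonpositive curvature the pairs of end points of axes of elements of $\Gamma$ are dense in $X(\infty)\times X(\infty)$, see \cite{Ballmann_82} and \cite[Section III.3]{Ballmann_book}.

Let $x\ne y$, and let $\xi\in X(\infty)$ be the end point of the $g_1$-ray from $x$ through $y$. Taking high powers of elements whose axes have both end points close to $\xi$, we find $\gamma_i\in\Gamma$ with $\gamma_ix\to\xi$ and $\gamma_i^{-1}y\to\xi$. In a Hadamard manifold, $d_1(x,z)-d_1(y,z)$ has a limit as $z\to\xi$, see \cite[Chapter II.8]{BH}. Letting $z$ move along the ray, we see that this limit is $d_1(x,y)$. The identity \eqref{eq_split}, which holds in any dimension, and \eqref{eq_high} now give
\[
2d_1(x,y)=\lim_{i\to\infty}\big(\ell^1_{\gamma_i}(x)-\ell^1_{\gamma_i}(y)\big)\le2d_2(x,y).
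\]

Thus $g_1\le g_2$ as quadratic forms. Since the total volumes are equal, the Riemannian densities agree at every point. Together with the inequality $g_1\le g_2$, this forces $g_1=g_2$, and Theorem \ref{thm_high} follows.

\end{document}
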